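\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prescribed Legendre symbols in strings of consecutive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N05; Secondary 11A15, 11N36, 05D40}

\begin{abstract}
Let $p_n$ be the $n$-th prime. Pan and Sun showed that the Legendre symbols between $m+1$ consecutive primes can all be given one prescribed value, and conjectured that they can be prescribed independently. We prove that for each $m$ there is a finite set $E_m$ such that, for any $0=a_0<\dots<a_m$, the symbols $(p_{n+a_i}/p_{n+a_j})$ with $i<j$ can be prescribed at will, provided that those with $a_j-a_i\in E_m$ receive a common value. Each such pattern occurs infinitely often with bounded gaps, and for a set of $n$ of positive upper density. For three primes no exception is needed, which proves the Pan--Sun conjecture for $m=2$. For general $m$, at least $2^{m(m+1)/2}(Cm)^{-m}$ of the $2^{m(m+1)/2}$ conjectured patterns occur. We also obtain the expected frequency of a pattern along $p_n,p_{n+d},\dots,p_{n+md}$ on average over $d$.
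\end{abstract}

\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the sequence of primes. Zhang \cite{Z} proved that $p_{n+1}-p_n$ is bounded for infinitely many $n$. Maynard \cite{M1} and Tao proved the same for $p_{n+m}-p_n$, for every $m$. Their method also gives some control over the primes that it finds. For instance, Shiu's strings of consecutive congruent primes \cite{S} occur with bounded gaps \cite{BFTB} and with positive density \cite{M2}. Pan and Sun studied the Legendre symbols between the members of a string.

\begin{theorem}[Pan--Sun {\cite[Theorem 1.3]{PS}}]\label{PSthm}
Given $m\ge1$ and signs $\delta_1,\delta_2$, there are infinitely many $n$ for which $p_{n+m}-p_n\ll_m1$ and
\[
\leg{p_{n+i}}{p_{n+j}}=\delta_1,\qquad \leg{p_{n+j}}{p_{n+i}}=\delta_2\qquad(0\le i<j\le m).
\]
\end{theorem}

They expected that the signs need not be constant.

\begin{conjecture}[Pan--Sun {\cite[Remark 1.4(b)]{PS}}]\label{PSconj}
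Given $m\ge1$ and signs $\delta$ and $\delta_{ij}$, infinitely many $n$ satisfy
\[
\leg{p_{n+i}}{p_{n+j}}=\delta_{ij}=\delta\leg{p_{n+j}}{p_{n+i}}\qquad(0\le i<j\le m).
\]
\end{conjecture}

For primes that may lie far apart, the possible arrays of symbols are described in \cite{DDK}. For consecutive primes, the analogous problem of non-constant patterns of residue classes is studied by Lau \cite{L}. We know of no earlier progress on Conjecture \ref{PSconj} beyond Theorem \ref{PSthm}.

Fix $\delta\in\{1,-1\}$. A \emph{pattern of order $m$} consists of integers $0=a_0<a_1<\dots<a_m$, called its \emph{shape}, and signs $\delta_{ij}$ for $0\le i<j\le m$. It \emph{occurs at $n$} if all of $p_n,p_{n+1},\dots,p_{n+a_m}$ are congruent to $\delta$ modulo $4$ and
\[
\leg{p_{n+a_i}}{p_{n+a_j}}=\delta_{ij}=\delta\leg{p_{n+a_j}}{p_{n+a_i}}\qquad(0\le i<j\le m).
\]
The second equality follows from the first by quadratic reciprocity. The pattern \emph{occurs with bounded gaps} if it occurs at infinitely many $n$ along which $p_{n+a_m}-p_n$ is bounded. Its upper and lower \emph{densities} are those of the set of all $n$ at which it occurs. Our main result is as follows.

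\begin{theorem}\label{main}
For every $m\ge1$ there is a finite set $E_m$ of positive integers, with
\[
|E_m|\le\exp(Cm^4\log 2m)
\]
for an absolute constant $C$, that has the following property. Take either value of $\delta$, and any pattern of order $m$ in which the signs $\delta_{ij}$ with $a_j-a_i\in E_m$ are all equal. Then the pattern occurs with bounded gaps and has positive upper density.
\end{theorem}

Theorem \ref{PSthm} is the case $a_i=i$, $\delta_{ij}=\delta_1$, $\delta=\delta_1\delta_2$. If no difference $a_j-a_i$ lies in $E_m$, then the signs are entirely free. This gives the following corollary, whose case $d=1$ would imply Conjecture \ref{PSconj}.

\begin{corollary}
Let $m\ge1$. For all but at most $m|E_m|$ positive integers $d$, every pattern of shape $(0,d,2d,\dots,md)$ occurs with bounded gaps and has positive upper density.
\end{corollary}

Our second theorem covers primes that are actually consecutive.

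\begin{theorem}\label{second}
Take either value of $\delta$.

{\rm(i)} Every pattern of order $m\le2$ occurs with bounded gaps and has positive lower density. In particular, Conjecture \ref{PSconj} is true for $m=2$. The same conclusion holds for a pattern of any order whose signs are all equal.

{\rm(ii)} There is an absolute constant $C$ such that, for every $m\ge1$, at least
\[
2^{m(m+1)/2}(Cm)^{-m}
\]
of the $2^{m(m+1)/2}$ patterns of shape $(0,1,\dots,m)$ occur with bounded gaps. At least as many have positive upper density.
\end{theorem}

For comparison, Theorem \ref{PSthm} supplies two patterns for each $m$ and $\delta$.

\begin{example}
The consecutive primes $89,97,101$ are congruent to $1$ modulo $4$, and
\[
\leg{89}{97}=\leg{97}{101}=1,\qquad\leg{89}{101}=-1.
\]
By Theorem \ref{second}(i), a positive proportion of all triples of consecutive primes behave in this way.
\end{example}

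If the condition modulo $4$ is dropped, we can also determine the frequency of a pattern for most steps $d$.

\begin{theorem}\label{third}
Fix $m\ge1$ and signs $\delta_{ij}$. Among the $n$ with $x<p_n\le2x$, let $f_x(d)$ be the proportion for which $\leg{p_{n+id}}{p_{n+jd}}=\delta_{ij}$ whenever $0\le i<j\le m$. Then for every integer $D\ge1$,
\[
\limsup_{x\to\infty}\sum_{d=1}^{D}\left(f_x(d)-2^{-m(m+1)/2}\right)^2\ll m^2\log(2mD),
\]
with an absolute implied constant.
\end{theorem}

\begin{remark}
(a) We do not prove Conjecture \ref{PSconj} for any $m\ge3$. Our proof bounds the number of elements of $E_m$ but not their size. Remark \ref{barrier} exhibits a pattern of four consecutive primes that our method provably cannot reach.

(b) Several ingredients come from earlier work. The weights are those of Maynard and Tao, evaluated by the Fourier method of \cite[Section 4]{Po}. Their restriction to almost primes goes back to Pintz \cite{Pi}. The second moment bound for primes in blocks of a tuple is due to Banks, Freiberg and Maynard \cite{BFM}. The device of adjusting each symbol at its own prime factor of a difference is from \cite{PS}. What we add is a choice of symbols, random in Section 2 and given by a binary tree in Section 3, that produces the desired pattern although we do not know which members of the tuple are prime.
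\end{remark}

Theorems \ref{main}, \ref{second} and \ref{third} are proved in Sections 2, 3 and 4. The letter $p$ is reserved for primes, and $p\,\|\,h$ means that $p\mid h$ and $p^2\nmid h$. We put $\ell=m(m+1)/2$. Unless they are called absolute, implied constants may depend on all parameters that are fixed as $x\to\infty$.

\section{Proof of Theorem \ref{main}}

Fix $k\ge2$ and let $x\to\infty$. A \emph{tuple} is a sequence $\cH=(h_1,\dots,h_k)$ of integers with $0=h_1<\dots<h_k\le\log^2x$. Put
\[
w=\log\log\log x,\qquad W=4\prod_{p\le w}p\prod_{i<j}(h_j-h_i),\qquad Z=\frac xW\left(\frac{\varphi(W)}W\log x\right)^{-k}.
\]
Then $W\le(\log x)^{k^2}$. A class $b$ modulo $W$ is \emph{admissible} if every $b+h_j$ is coprime to $W$. For such a class, let $\cN_b$ be the set of integers $y\in[x,2x]$ with $y\equiv b\pmod W$.

Let $\kappa_p$ be the number of classes modulo $p$ occupied by $\cH$, and let
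\[
\fS(\cH)=\prod_p(1-\kappa_p/p)(1-1/p)^{-k}.
\]
Every prime $p\nmid W$ has $p>w$ and $\kappa_p=k$. Hence
\begin{equation}\label{classes}
Z\cdot\#\{\text{admissible classes}\}=(1+o(1))\,\fS(\cH)\frac{x}{\log^kx}.
\end{equation}
If $\fS(\cH)\ne0$, then $\fS(\cH)\gg_k1$. We also have $\fS(\cH)\le\prod_{i<j}((h_j-h_i)/\varphi(h_j-h_i))^k$. All moments of $h/\varphi(h)$ are bounded, so H\"older's inequality gives
\begin{equation}\label{sing}
\sum_{\cH:\,h_k\le L}\fS(\cH)^e\ll_k L^{k-1}\qquad(e=1,2).
\end{equation}

For a smooth compactly supported function $F$ on $[0,\infty)$, set
\[
\lambda_F(y)=\sum_{d\mid y}\mu(d)F\left(\frac{\log d}{\log x}\right),\qquad S(F)=\sup\{t:F(t)\ne0\}.
\]
For a fixed tuple, estimates of the following kind are proved in \cite{Po}. We repeat the computation because we need uniformity in $\cH$.

\begin{lemma}\label{fourier}
Fix real functions $F_j,G_j$ $(1\le j\le k)$ of this kind, with $\sum_jS(F_j)\le1/5$ and $\sum_jS(G_j)\le1/5$. Put
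\[
\Psi(y)=\prod_j\lambda_{F_j}(y+h_j)\lambda_{G_j}(y+h_j),\qquad c_j=\int_0^\infty F_j'G_j'.
\]
Uniformly in $\cH$, in admissible $b$, in $1\le r\le k$ and in $p\le x^{1/10}$, we have
\begin{align}
\sum_{y\in\cN_b}\Psi(y)&=\Big(\prod_jc_j+o(1)\Big)Z,\label{fa}\\
\sum_{y\in\cN_b,\ y+h_r\ \mathrm{prime}}\Psi(y)&=\Big(F_r(0)G_r(0)\prod_{j\ne r}c_j+o(1)\Big)Z,\label{fb}\\
\sum_{y\in\cN_b,\ p\mid y+h_r}\Psi(y)&\ll\frac{\log p}{p\log x}\,Z.\label{fc}
\end{align}
\end{lemma}

\begin{proof}
Expand $\Psi$ as a sum over $d_j,e_j\mid y+h_j$. A term contributes only if $W$ and the numbers $[d_j,e_j]$ are pairwise coprime. It then confines $y$ to one class modulo $Wq$, where $q=\prod_j[d_j,e_j]\le x^{2/5}$. Replacing the number of such $y$ by $x/(Wq)$ costs $O(x^{2/5})$ in total.

By Fourier inversion, $F_j(t)=\int f_j(\xi)e^{-(1+i\xi)t}\,d\xi$ for $t\ge0$, where $f_j$ is a Schwartz function. Define $g_j$ from $G_j$ in the same way. Put $z_j=(1+i\xi_j)/\log x$ and $z_j'=(1+i\xi_j')/\log x$. The main term is $x/W$ times the integral of $\prod_{p\nmid W}K_p$ against $\prod_jf_j(\xi_j)g_j(\xi_j')$, where
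\[
K_p=1-\sum_j\left(p^{-1-z_j}+p^{-1-z_j'}-p^{-1-z_j-z_j'}\right).
\]
The Euler product is always $O(\log^{3k}x)$, so we may restrict to $|\xi_j|,|\xi_j'|\le\sqrt{\log x}$. If $\Re z>0$ and $|z|\ll(\log x)^{-1/2}$, then $|z|\log W=o(1)$, and so
\[
\zeta_W(1+z):=\prod_{p\nmid W}(1-p^{-1-z})^{-1}=(1+o(1))\frac{\varphi(W)}{Wz}.
\]
All primes $p\le w$ divide $W$. In our range we therefore have
\[
\frac xW\prod_{p\nmid W}K_p\sim\frac xW\prod_j\frac{\zeta_W(1+z_j+z_j')}{\zeta_W(1+z_j)\zeta_W(1+z_j')}
\sim Z\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.
\]
The $j$-th factor integrates to $c_j$, as one sees by differentiating the formulas for $F_j$ and $G_j$. This proves \eqref{fa}.

In \eqref{fb} the $r$-th factor of $\Psi$ equals $F_r(0)G_r(0)$. Expanding the others, we must count primes $y+h_r$ in reduced classes modulo $Wq\le x^{0.41}$. Each $q$ arises from at most $(3k)^{\omega(q)}$ terms. By the Cauchy--Schwarz inequality and the Bombieri--Vinogradov theorem, the errors total $O(x\log^{-B}x)$ for every fixed $B$, which is $o(Z)$. The main term is evaluated as before, with $k-1$ factors, with $x/(\varphi(W)\log x)$ in place of $x/W$, and with $\varphi(q)$ in place of $q$. The last change alters each $K_p$ by $O(p^{-2})$, which is harmless.

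The sum in \eqref{fc} is empty if $p\mid W$. Otherwise we repeat the proof of \eqref{fa}. The factor $K_p=1+o(1)$ is replaced by
\[
p^{-1}(1-p^{-z_r})(1-p^{-z_r'})\ll(1+|\xi_r|)\frac{\log p}{p\log x},
\]
and the error $O(x^{2/5})$ is still negligible.
\end{proof}

Call an integer \emph{$\rho$-rough} if it has no prime factor up to $x^\rho$. For fixed $0<\rho\le1/(5k)$, apply \eqref{fa} with all $F_j=G_j=F$, where $F(0)=1$, $S(F)\le\rho$ and $\int F'^2<2/\rho$. For large $x$ this gives
\begin{equation}\label{upper}
\#\{y\in\cN_b:\text{ every $y+h_j$ is $\rho$-rough}\}\le(2/\rho)^kZ.
\end{equation}

\begin{lemma}\label{measure}
There is an absolute constant $A\ge4$ with the following property. Given an integer $R\ge1$ and $\alpha>0$, there are a multiple $k\ge2$ of $R$ and a number $0<\rho\le1/(5k+5)$ such that, for large $x$, every tuple $\cH$ and every admissible $b$, some probability measure on $\cN_b$ satisfies {\rm(i)} and {\rm(ii)}.

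{\rm(i)} Each point has mass $O(1/Z)$, and the measure is supported on those $y$ for which every $y+h_j$ is $\rho$-rough.

{\rm(ii)} Cut $\{1,\dots,k\}$ into $R$ successive blocks of equal length. Let $X_v$ count the $j$ in the $v$-th block for which $y+h_j$ is prime. Then
\begin{equation}\label{moments}
\E X_v\ge\alpha,\qquad \E X_v(X_v-1)\le A\alpha^2\qquad(1\le v\le R).
\end{equation}
\end{lemma}

\begin{proof}
The ratio $(\int g)^2/\int tg(t)^2\,dt$ is unchanged when $g(t)$ is replaced by $cg(c't)$. For the function $1/(1+t)$ on $[0,T]$ it is at least $\log(1+T)$. Hence there is a compactly supported $g_0\ge0$ on $[0,\infty)$ with
\[
\int g_0^2=1,\qquad\Big(\int g_0\Big)^2=4R\alpha,\qquad\int tg_0(t)^2\,dt\le\frac1{40}.
\]
Take a multiple $k$ of $R$ so large that $g(t)=\sqrt k\,g_0(kt)$ is supported in $[0,1/20]$, and put $\gamma=(\int g)^2=4R\alpha/k$. Let $f=\prod_jg(t_j)$ on the simplex $t_j\ge0$, $\sum_jt_j\le1/10$, and let $f=0$ elsewhere. Write $I$, $J_r$ and $J_{rs}$ $(r\ne s)$ for the squared $L^2$ norms of $f$, $\int f\,dt_r$ and $\iint f\,dt_r\,dt_s$.

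For independent $t_j$ with density $g^2$, Markov's inequality gives $\sum_jt_j\le1/20$ with probability at least $1/2$. Thus $1/2\le I\le1$, $J_r\ge\gamma/2$ and $J_{rs}\le\gamma^2$. Now replace $f$ by an $L^2$ approximation $\sum_l\prod_ju_{l,j}(t_j)$, a finite sum of smooth products, each supported in a box inside the simplex. If the approximation is close enough, then
\[
I>0,\qquad J_r\ge\gamma I/3,\qquad J_{rs}\le3\gamma^2I.
\]
Put
\[
F_{l,j}(t)=\int_t^\infty u_{l,j},\qquad \nu(y)=\Big(\sum_l\prod_j\lambda_{F_{l,j}}(y+h_j)\Big)^2.
\]
By \eqref{fa} and \eqref{fb}, the total mass of $\nu$ on $\cN_b$ is $(I+o(1))Z$, and the $y$ with $y+h_r$ prime have mass $(J_r+o(1))Z$.

Fix, once and for all, a smooth function $U$ with $U(0)=1$ and $S(U)\le1/20$. If $y+h_r$ and $y+h_s$ are both prime, then $\nu(y)$ is unchanged when $F_{l,r}$ and $F_{l,s}$ are replaced by $F_{l,r}(0)U$ and $F_{l,s}(0)U$. The new weight is again a square. By \eqref{fa}, these $y$ therefore have mass at most $((\int U'^2)^2J_{rs}+o(1))Z$.

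By \eqref{fc}, the $y$ for which some $y+h_j$ is not $\rho$-rough have mass $O(\rho Z)$, with an implied constant independent of $\rho$. Take $\rho$ small, discard these $y$, and normalize. The weight $\nu$ is bounded on the remaining $y$, which gives (i). Each $y+h_r$ is now prime with probability at least $\gamma/4$. Any two are both prime with probability $O(\gamma^2)$, with an absolute implied constant. A block has $k/R=4\alpha/\gamma$ elements, so (ii) follows.
\end{proof}

Say that $\cH$ is \emph{separated} by the odd primes $q_{ij}$ $(i<j)$ if $q_{ij}\,\|\,h_j-h_i$ and $q_{ij}$ divides no other difference of $\cH$. Then let $W_0$ be the largest divisor of $W$ coprime to all the $q_{ij}$.

\begin{lemma}\label{jacobi}
If $\cH$ is separated and $y>0$ lies in an admissible class, then for $i<j$ the Jacobi symbol satisfies
\[
\leg{y+h_i}{y+h_j}=\chi_{ij}(y)\leg{y+h_j}{q_{ij}},
\]
where $\chi_{ij}(y)=\pm1$ depends only on $y$ modulo $W_0$.
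\end{lemma}

\begin{proof}
Write $h_i-h_j=q^*r$, where $q=q_{ij}$ and $q^*=(-1)^{(q-1)/2}q$. By reciprocity, the left side equals $\leg{r}{y+h_j}\leg{y+h_j}{q}$. The first factor depends only on $y$ modulo $4|r|$, and $4r\mid W_0$.
\end{proof}

We now reduce our problem to a combinatorial one. A \emph{word} is a finite nondecreasing sequence $v_1\le\dots\le v_N$ of letters from $\{1,\dots,R\}$. We write $X_v$ for the multiplicity of the letter $v$. A \emph{table} assigns a sign $\Gamma(u,v)$ to each pair of letters $u\le v$. Given a table, a word \emph{contains} a pattern if, for some $1\le u\le N-a_m$,
\[
\Gamma(v_{u+a_i},v_{u+a_j})=\delta_{ij}\qquad(0\le i<j\le m).
\]
A finite family $\cU$ of patterns is \emph{forced} if there are $R$, $\alpha$ and $\Gamma$ such that every random word of bounded length satisfying \eqref{moments} contains a member of $\cU$ with positive probability.

\begin{lemma}\label{transfer}
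Let $\cU$ be forced and let $\delta=\pm1$. Then some member of $\cU$ occurs with bounded gaps. Moreover, the set of $n$ at which some member of $\cU$ occurs has positive lower density.
\end{lemma}

\begin{proof}
Take $R,\alpha,\Gamma$ from the definition and $k,\rho$ from Lemma \ref{measure}. The distributions on words of length at most $k$ that satisfy \eqref{moments} form a compact set. So each of them gives probability at least some fixed $c_0>0$ to the words that contain a member of $\cU$.

Fix distinct primes $q_{ij}>2k+1$ for $1\le i<j\le k$. Consider the tuples whose entries are multiples of $4\prod_{p\le k}p$ and which satisfy, for each $q=q_{ij}$,
\[
h_j\equiv i-1+q\pmod{q^2},\qquad h_l\equiv l-1\pmod{q^2}\quad(l\ne j).
\]
They are separated by the $q_{ij}$ and have $\fS(\cH)\gg1$. There is a constant $L_0$ such that, for $L_0\le L\le\log x$, at least $\gg L^{k-1}$ of them have $h_k\le L$.

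Fix such a tuple. Call an admissible class $b$ \emph{good} if $b\equiv\delta\pmod4$ and
\[
\leg{y+h_i}{y+h_j}=\Gamma(u,v)\qquad(y\in\cN_b)
\]
whenever $i<j$ lie in the blocks $u$ and $v$. Once $b$ modulo $W_0$ is chosen, Lemma \ref{jacobi} turns the condition for $(i,j)$ into a choice of $\leg{b+h_j}{q_{ij}}$. This choice leaves $(q_{ij}-1)/2>k$ classes modulo $q_{ij}$, and admissibility excludes at most $k$ of them. Hence the proportion of admissible classes that are good is at least $\frac12\prod q_{ij}^{-1}$.

For $y$ in a good class, list the blocks of the indices $j$ with $y+h_j$ prime, in increasing order of $j$. This gives a word. By Lemma \ref{measure}, there are $\gg Z$ integers $y\in\cN_b$ for which this word contains a member of $\cU$ and every $y+h_j$ is $\rho$-rough. Sum over $b$ using \eqref{classes}, and then over $\cH$. We obtain
\[
\gg L^{k-1}x/\log^kx
\]
such pairs $(y,\cH)$.

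Discard a pair if $[y,y+L]$ contains a further $\rho$-rough integer. By \eqref{classes}, \eqref{sing} and \eqref{upper} with $k+1$ in place of $k$, we discard $O(L^kx/\log^{k+1}x)$ pairs. If $L\le c\log x$ for a small enough constant $c>0$, at least half of the pairs remain.

For a remaining pair, the primes among the $y+h_j$ are consecutive primes, all congruent to $\delta$ modulo $4$. So some member of $\cU$ occurs at an index $n$ with $y\le p_n<p_{n+a_m}\le y+L$. Also, $y$ determines $\cH$. A given $n$ arises from at most $k$ values of $y$. Indeed, if $y_0$ is the least of them, then all of them are $\rho$-rough integers in $[y_0,y_0+L]$. We have thus found $\gg L^{k-1}x/\log^kx$ distinct indices $n$ with $x\le p_n\le3x$, for every large $x$. The choices $L=L_0$ and $L=c\log x$ give the two assertions.
\end{proof}

A position in a word is \emph{repeated} if its letter appears in the word more than once.

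\begin{lemma}\label{sparse}
Let $M\ge1$ be an integer and let $0<\theta\le1$. Put $R=\lceil4AM/\theta\rceil$ and $\alpha=2M/R$. Call a word of length $M$ \emph{sparse} if it has fewer than $\theta M$ repeated positions. A random word satisfying \eqref{moments} has, with positive probability, $M$ successive letters that form a sparse word. There are at most $(17A/\theta)^M$ words of length $M$.
\end{lemma}

\begin{proof}
A word of length $N$ has $\lfloor N/M\rfloor$ disjoint runs of $M$ successive letters. If none of them is sparse, then
\[
\sum_vX_v(X_v-1)\ge\theta M\lfloor N/M\rfloor>\theta(N-M).
\]
If this held almost surely, taking expectations would give $4AM^2/R>\theta M$, contrary to the choice of $R$. The number of words of length $M$ is $\binom{R+M-1}M\le(e(R+M)/M)^M\le(17A/\theta)^M$.
\end{proof}

The next lemma is the heart of the proof. We choose the table at random, with a strong bias towards one sign. The bias takes care of the index differences that have been used before, and each new difference supplies fresh randomness.

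\begin{lemma}\label{random}
For each $m\ge1$ there is an integer $t\le\exp(C'm^4\log2m)$, with $C'$ absolute, that has the following property. Let $\eps=\pm1$ and let $P_1,\dots,P_t$ be patterns of order $m$. Let $D_s$ be the set of all differences $a_j-a_i$ $(i<j)$ of $P_1,\dots,P_s$, with $D_0=\emptyset$. Suppose that each $P_s$ has $\delta_{ij}=\eps$ whenever $a_j-a_i\in D_{s-1}$. Then $\{P_1,\dots,P_t\}$ is forced.
\end{lemma}

\begin{proof}
Put
\[
\theta=\frac1{4(m+1)},\qquad Q=(17A/\theta)^{2(m+1)^2},\qquad\eta=\frac1{16\ell Q^2},\qquad t=\lceil2\eta^{-\ell}\log2Q\rceil.
\]
Then $t$ has the stated size. Choose an integer $T$ so large that $2^T>t+1$ and $M=2(m+1)^2T$ is at least $4\max D_t$. Take $R$ and $\alpha$ from Lemma \ref{sparse}. It suffices to find a table for which every sparse word of length $M$ contains some $P_s$. There are at most $Q^T$ such words.

Choose the entries of $\Gamma$ independently, each equal to $-\eps$ with probability $\eta$ and to $\eps$ otherwise. Fix a sparse word $v_1,\dots,v_M$. For non-repeated positions $u<u'$, put $\sigma(u,u')=\Gamma(v_u,v_{u'})$. Distinct pairs of non-repeated positions carry distinct pairs of letters, so these signs are independent. Let $\mathcal F_s$ be the $\sigma$-algebra generated by those with $u'-u\in D_s$.

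Consider the translates $\{u+a_0,\dots,u+a_m\}\subseteq\{1,\dots,M\}$ of the shape of $P_s$. At least $M-a_m-(m+1)\theta M\ge M/2$ of them avoid the repeated positions. Each translate meets at most $(m+1)^2$ translates, so we can fix $T$ pairwise disjoint ones that avoid the repeated positions.

Call one of these \emph{spoiled} if $\sigma(u+a_i,u+a_j)=-\eps$ for some $i<j$ with $a_j-a_i\in D_{s-1}$. The $T$ translates are spoiled independently, each with probability at most $\ell\eta$. Let $\mathcal A_s\in\mathcal F_{s-1}$ be the event that fewer than $T/2$ are spoiled. Then
\[
\PP(\mathcal A_s^c)\le2^T(\ell\eta)^{T/2}=(2Q)^{-T}.
\]

Let $\mathcal B_s\in\mathcal F_s$ be the event that none of the $T$ translates carries the signs of $P_s$. By hypothesis, an unspoiled translate has the right sign at every difference in $D_{s-1}$. Its other signs, at most $\ell$ in number, are independent of $\mathcal F_{s-1}$ and of the other translates. Each is right with probability at least $\eta$. Hence
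\[
\PP(\mathcal A_s\cap\mathcal B_s\mid\mathcal F_{s-1})\le(1-\eta^\ell)^{T/2}.
\]
Conditioning successively, we find that the word contains no $P_s$ with probability at most
\[
\sum_{s=1}^t\PP(\mathcal A_s^c)+\PP\Big(\bigcap_{s=1}^t(\mathcal A_s\cap\mathcal B_s)\Big)\le t(2Q)^{-T}+e^{-t\eta^\ell T/2}\le(t+1)(2Q)^{-T}.
\]
The sum over all sparse words is at most $(t+1)2^{-T}<1$. So a suitable table exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix signs $\delta$ and $\eps$. Fix also one of two meanings for a pattern to be \emph{rare}: either it does not occur with bounded gaps, or it has density zero. In both cases, Lemma \ref{transfer} shows that a forced family has a member that is not rare.

Choose rare patterns $P_1,P_2,\dots$ of order $m$ for as long as possible, subject to the condition that $P_s$ has $\delta_{ij}=\eps$ whenever $a_j-a_i\in D_{s-1}$. By Lemma \ref{random}, the process stops after $s<t$ steps. Then $|D_s|\le\ell t$, and no pattern of order $m$ that has $\delta_{ij}=\eps$ whenever $a_j-a_i\in D_s$ is rare.

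Let $E_m$ be the union of the eight sets $D_s$ obtained from the choices of $\delta$, $\eps$ and the meaning of rare. Then $|E_m|\le8\ell t$. A pattern as in the theorem is rare in neither sense.
\end{proof}

\section{Proof of Theorem \ref{second}}

\begin{lemma}\label{tree}
For every pattern $P$ of order $2$, the family $\{P\}$ is forced.
\end{lemma}

\begin{proof}
Put $s=a_2$ and $\alpha=1/(2A)$. Take an integer $t>4A(s+1)$, and let $R=2^t-1$. Identify the letters with the vertices of a complete binary tree with $t$ levels, in such a way that the left subtree of $v$ is an interval ending at $v-1$ and its right subtree is an interval starting at $v+1$. For $u<v$, define
\[
\Gamma(u,v)=\begin{cases}\delta_{01}&\text{if $v$ is an ancestor of $u$},\\
\delta_{12}&\text{if $u$ is an ancestor of $v$},\\
\delta_{02}&\text{otherwise}.\end{cases}
\]
The entries $\Gamma(v,v)$ are arbitrary.

Suppose that a word has $X_v=1$ and has at least $s$ letters, counted with multiplicity, in each of the two subtrees below $v$. The letter $a_1$ places before $v$ then lies in the left subtree, and the letter $a_2-a_1$ places after $v$ lies in the right subtree. So the word contains $P$.

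Define $\Phi(v)=1_{X_v=1}$ if $v$ is a leaf, and
\[
\Phi(v)=1_{X_v=1}+\tfrac12\big(\Phi(v')+\Phi(v'')\big)
\]
if $v$ has children $v',v''$. Then $\Phi(v)$ is at most the number of letters of the word in the subtree rooted at $v$.

We claim that $\Phi(v)\le s+1$ for all $v$ if the word does not contain $P$. This is clear for leaves, and we argue upwards by induction. The step is immediate if $X_v\ne1$. If $X_v=1$, then one of the two subtrees holds at most $s-1$ letters, so
\[
\Phi(v)\le1+\tfrac12\big((s-1)+(s+1)\big)=s+1.
\]

Now take a random word satisfying \eqref{moments}. Since $1_{X_v=1}\ge X_v-X_v(X_v-1)$, we have $\PP(X_v=1)\ge\alpha-A\alpha^2=1/(4A)$. The expected value of $\Phi$ at the root is therefore at least $t/(4A)>s+1$. Hence the word contains $P$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(i) A pattern whose signs all equal $\eps$ is forced, as we see by taking $R=1$, $\Gamma(1,1)=\eps$ and $\alpha=a_m+1$. This includes the patterns of order $1$. Patterns of order $2$ are forced by Lemma \ref{tree}. Now apply Lemma \ref{transfer}.

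(ii) Use Lemma \ref{sparse} with $M=m+1$ and $\theta=1/M$. A sparse word then has distinct letters, and there are at most $(17AM)^M$ such words. Fix either meaning of rare, and let $\mathcal S$ be the set of patterns of shape $(0,1,\dots,m)$ that are not rare.

For a uniformly random table, a given sparse word carries a member of $\mathcal S$ with probability $|\mathcal S|2^{-\ell}$. Suppose that $|\mathcal S|<2^\ell(17AM)^{-M}$. Then for some table, no sparse word carries a member of $\mathcal S$. By Lemma \ref{sparse}, the rare patterns of this shape form a forced family, which contradicts Lemma \ref{transfer}. Hence $|\mathcal S|\ge2^\ell(17AM)^{-M}\ge2^\ell(Cm)^{-m}$ for a suitable absolute constant $C$.
\end{proof}

\begin{remark}\label{barrier}
Lemma \ref{tree} fails for order $3$. Let $P$ have shape $(0,1,2,3)$, with
\[
\delta_{01}=\delta_{12}=\delta_{23}=1,\qquad\delta_{02}=\delta_{13}=-1.
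\]
Given a table and a word, copy the letters one at a time into a list. Whenever the last four entries form $P$, delete one of the middle two, chosen by a fair coin.

A deletion creates two neighbours whose sign is $-1$, and the survivor of the toss is one of them. Such neighbours cannot both belong to a copy of $P$, and neither can be a middle entry of one. So the final list does not contain $P$. Also, each letter faces at most one toss, and so survives with probability at least $1/2$.

If we start from independent binomial variables $X_v$ of mean $2\alpha$, the final list satisfies \eqref{moments}, because $A\ge4$. Thus $\{P\}$ is not forced. The same procedure, applied to the odd primes and their Legendre symbols, gives a random set that contains each odd prime with probability at least $1/2$ and has no four successive members with the signs of $P$. A proof of Conjecture \ref{PSconj} for $m\ge3$ must distinguish the primes from this subset.
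\end{remark}

\section{Proof of Theorem \ref{third}}

We write $\mathbf H$ for entropy, taken with natural logarithms.

\begin{lemma}\label{entropy}
Fix $M\ge2$. Choose $n$ uniformly subject to $x<p_n\le2x$, and let $\Pi$ be the array of symbols $\leg{p_{n+i}}{p_{n+j}}$ with $0\le i<j<M$. For large $x$,
\[
\mathbf H(\Pi)\ge\binom M2\log2-O(M\log M),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $k=M$, $L=M^3\log x$ and $\cH=(0,p_{n+1}-p_n,\dots,p_{n+M-1}-p_n)$. By the prime number theorem and Markov's inequality, $h_M>L$ with probability at most $M^{-2}$.

Call a tuple with $h_M\le L$ \emph{generic} if it is separated by some primes $q_{ij}>M^3$. Fix a pair $i<j$ and a prime $q>M^3$. The condition that $q\,\|\,h_j-h_i$ and that $q$ divides no other difference is a condition modulo $q^2$, of density at least
\[
q^{-1}(1-1/q)(1-M^2/q)\ge1/(4q).
\]
Since $\sum1/q$ diverges, the Chinese remainder theorem shows that only $o(L^{M-1})$ tuples with $h_M\le L$ are not generic. By \eqref{sing} and the Cauchy--Schwarz inequality, the sum of $\fS$ over these tuples is $o(L^{M-1})$. By \eqref{classes} and \eqref{upper}, our random tuple is one of them with probability $o(1)$. So the event $\mathcal G$ that it is generic has probability at least $1-2M^{-2}$.

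Fix a generic tuple and an array $\pi$. Given $b$ modulo $W_0$, there are at least $q_{ij}-M$ admissible classes modulo $q_{ij}$. By Lemma \ref{jacobi}, at most $q_{ij}/2$ of them give the symbol prescribed by $\pi$. The proportion of admissible classes that give the array $\pi$ is therefore at most
\[
\prod_{i<j}\frac{q_{ij}/2}{q_{ij}-M}\le2\cdot2^{-\binom M2}.
\]
By \eqref{classes}, and by \eqref{upper} with $\rho=1/(5M)$, the number of $n$ with this tuple and this array is at most
\[
3\cdot2^{-\binom M2}(10M)^M\fS(\cH)\frac{x}{\log^Mx}.
\]

Gallagher's theorem \cite{G} states that, for fixed $M$, the sum of $\fS$ over all ordered $M$-tuples of distinct integers in $[1,Y]$ is asymptotic to $Y^M$. Since $\fS$ is invariant under translation, the choice $Y=2L$ shows that its sum over our tuples is at most $3(2L)^{M-1}$. It follows that
\[
\PP(\Pi=\pi\mid\mathcal G)\le M^{O(M)}2^{-\binom M2}
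\]
for every $\pi$, with an absolute implied constant. Hence the entropy of $\Pi$ conditioned on $\mathcal G$ is at least $\binom M2\log2-O(M\log M)$. By concavity, $\mathbf H(\Pi)$ is at least $\PP(\mathcal G)$ times this entropy, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Apply Lemma \ref{entropy} with $M=2mD$. For $0\le u<M/2$ and $1\le d\le D$, let $\Pi_{u,d}$ consist of the $\ell$ entries of $\Pi$ indexed by the pairs $(u+id,u+jd)$, $0\le i<j\le m$. Each entry of $\Pi$ belongs to at most $\ell$ of these subarrays.

Shearer's inequality \cite{CGFS} says that if a collection of subarrays covers every entry exactly $\ell$ times, then the sum of their entropies is at least $\ell\,\mathbf H(\Pi)$. Complete our collection to such a cover by adding single entries, each of which has entropy at most $\log2$. This gives
\[
\sum_{u,d}\big(\ell\log2-\mathbf H(\Pi_{u,d})\big)\le\ell\left(\binom M2\log2-\mathbf H(\Pi)\right)\ll\ell M\log M.
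\]
The array $\Pi_{u,d}$ equals $(\delta_{ij})$ with probability $f_x(d)+o(1)$. By Pinsker's inequality, the corresponding term on the left is at least $2(f_x(d)-2^{-\ell})^2-o(1)$. There are $M/2$ values of $u$, so
\[
\sum_{d=1}^D\big(f_x(d)-2^{-\ell}\big)^2\ll\ell\log M+o(1),
\]
which is the required bound.
\end{proof}

\end{document}
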